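\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BS}{\mathcal{N}}
\newcommand{\CS}{2^{\mathbb{N}}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\WFAN}{\mathrm{WFAN}}
\newcommand{\full}{\mathrm{full}}

\begin{document}
\title{The Implications among the Fan Theorem and Its Weakenings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each way of defining bars yields a version of the Fan Theorem, along with a weak version which concludes only that half of some level is barred. We show that implication between these principles comes down to definability. For any two classes $\Gamma\subseteq\Gamma'$ of $\Sigma^1_1$ predicates with some natural closure properties, there is a model of IZF with Dependent Choice and Markov's Principle in which the Fan Theorem holds for exactly the $\Gamma$-definable $\Sigma^1_1$ predicates, and its weak version for exactly the $\Gamma'$-definable ones. It follows that the $\Pi^0_n$ fan theorems form a strict hierarchy, which continues through all Borel levels, and that the independence of the weak and the ordinary fan theorems conjectured by Lubarsky and Rathjen holds.
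\\ {\bf keywords:} fan theorems, weak fan theorems, sheaf models, dependent choice, Borel hierarchy
\\ {\bf AMS 2020 MSC:} 03F50, 03F55, 03E70, 03C90, 03E15
\end{abstract}

\section{Introduction}

We write $2^*$ for the finite binary sequences, $\CS$ for Cantor space, $\BS$ for Baire space, and $\overline\alpha n$ for the initial segment of $\alpha$ of length $n$. A set $B\subseteq 2^*$ is a {\bf bar} if every $\alpha\in\CS$ has an initial segment in $B$. It is {\bf uniform} if, for some $N$, all sequences of length $N$ have an initial segment in $B$, and {\bf half-uniform} if, for some $N$, at least half of them do.

Bars are graded by how they are defined. The {\bf $\Delta$-bars} are the decidable ones. A {\bf $c$-bar} has the form $\{u\mid\forall v\ u*v\in C'\}$ with $C'$ decidable. Membership in a {\bf $\Pi^0_n$-bar} is given by $n$ alternating number quantifiers, the first universal, over a decidable matrix, and membership in a {\bf $\Sigma^1_1$-bar} by the existence of a path through a decidable tree on $\NN$. At the level {\bf full} there is no restriction. Bars need not be closed under extension. Each level $\lambda$ comes with two principles.
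\begin{quote}
\begin{tabular}{ll}
$\FAN_\lambda$: & All bars of level $\lambda$ are uniform.\\
$\WFAN_\lambda$: & All bars of level $\lambda$ are half-uniform.
\end{tabular}
\end{quote}
The first implies the second. Given countable choice, each also implies its counterparts lower down in the order
\[ \Delta<c<\Pi^0_1<\Pi^0_2<\dots<\Sigma^1_1<\full. \]
Call these implications and their composites {\bf trivial}. The lowest levels calibrate the compactness theorems of constructive analysis \cite{D}, and the following is known about whether other implications hold over IZF (Intuitionistic ZF).

\begin{itemize}
\item Recursive realizability refutes $\FAN_\Delta$, and even $\WFAN_\Delta$. Fourman and Hyland \cite{FH} gave a Heyting-valued model in which $\FAN_\full$ fails.
\item Lubarsky and Diener \cite{LD} proved $\FAN_\Delta$, $\FAN_c$, $\FAN_{\Pi^0_1}$ and $\FAN_\full$ pairwise inequivalent. The first two had been separated over a weak theory by Berger \cite{B}, and Lubarsky \cite{L} later separated them by another method. Among the questions in \cite{LD} are whether the levels $\Pi^0_n$ give anything new, whether there are diagonal implications between weak and ordinary principles, whether the separations are compatible with Dependent Choice, and whether the principles can be made outright false.
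\item Lubarsky and Rathjen \cite{LR}, building on Yu and Simpson \cite{YS}, showed that $\WFAN_\Delta$ does not imply $\FAN_\Delta$. They conjectured that the weak and the ordinary principles are completely independent: for instance, that $\WFAN_\full$ does not imply $\FAN_\Delta$, that $\WFAN_\full+\FAN_\Delta$ does not imply $\FAN_c$, and that $\FAN_\Delta$ does not imply $\WFAN_c$.
\end{itemize}

Our aim is to replace case-by-case separations with a criterion. That calls for a general notion of a way of defining bars.

A {\bf predicate} is a set $\phi\subseteq\BS\times\BS$. If $(z,w)\in\phi$ then $w$ is a {\bf witness} for $z$, and $\phi(z)$ says that $z$ has a witness. A closed predicate is called {\bf $\Sigma^1_1$}; it is given by a tree, and $\phi(z)$ is then a $\Sigma^1_1$ formula with that tree as a parameter. We write $\FAN(\phi)$ and $\WFAN(\phi)$ for the two principles restricted to bars $\{u\mid\phi(y_u)\}$, where $(y_u)_{u\in2^*}$ is an arbitrary family of reals.

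Put $\phi\le\psi$ if some continuous map $\phi\to\psi$ preserves the first coordinate, and call $\phi$ and $\psi$ {\bf equivalent} if $\phi\le\psi\le\phi$. This comparison of witnesses underlies Veldman's intuitionistic Borel hierarchy \cite{V}; see also \cite{K}. A witness for a conjunction is a tuple of witnesses, and a witness for a disjunction is an index together with a witness for that disjunct. For continuous $f:\BS\to\BS$, the substitution instance $\phi\circ f$ is $\{(z,w)\mid(f(z),w)\in\phi\}$. A clopen set counts as a predicate, with a dummy witness.

\begin{Def}
Given a set $\Gamma$ of predicates, a predicate is {\bf $\Gamma$-definable} if it is equivalent to a member of $\Gamma$. A {\bf fragment} is a set $\Gamma$ of $\Sigma^1_1$ predicates such that
\begin{enumerate}
\item $\Gamma$ contains the clopen sets and is closed under substitution, finite conjunction and countable disjunction, and
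\item each point of each $\phi\in\Gamma$ has arbitrarily small open neighborhoods in $\phi$ that are $\Gamma$-definable.
\end{enumerate}
$\FAN(\Gamma)$ is the collection of all $\FAN(\phi)$ with $\phi\in\Gamma$.
\end{Def}

For Borel formulas, the second condition follows from closure under subformulas (Lemma \ref{borel}). Below, DC is the scheme of relativized Dependent Choice, MP is Markov's Principle, and a statement is {\em false} in a model when its negation holds there.

\begin{Thm}\label{main}
Let $\Gamma\subseteq\Gamma'$ be fragments. There is a sheaf model of $\mathrm{IZF+DC+MP}$ in which, for every $\Sigma^1_1$ predicate $\psi$ of the ground model,
\begin{itemize}
\item $\FAN(\psi)$ is true if $\psi$ is $\Gamma$-definable, and false otherwise;
\item $\WFAN(\psi)$ is true if $\psi$ is $\Gamma'$-definable, and false otherwise.
\end{itemize}
\end{Thm}

So $\FAN(\Gamma)$ implies $\FAN(\psi)$ in all sheaf models exactly when $\psi$ is $\Gamma$-definable, and hierarchy theorems of descriptive set theory turn into independence results. With some extra work for $c$-bars, we obtain the whole picture for the levels above, including the conjecture of \cite{LR} and answers to the four questions quoted from \cite{LD}.

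\begin{Thm}\label{levels}
Let $I\subseteq J$ be non-empty initial segments of the levels. There is a model of $\mathrm{IZF+DC+MP}$ in which $\FAN_\lambda$ is true for $\lambda\in I$, $\WFAN_\lambda$ is true for $\lambda\in J$, and all the remaining $\FAN_\lambda$ and $\WFAN_\lambda$ are false. There is also a model of $\mathrm{IZF+DC}+\WFAN_\full+\neg\FAN_\Delta$.
\end{Thm}

Here is the idea. Take a Kleene tree $T$ and reals $z_0,z_1,\dots$, and put $u$ into $B$ if either $u\notin T$ or $\psi(z_{|u|})$. Paths through $T$ will be available only at nodes of the model where some $\psi(z_n)$ has a witness, which makes $B$ a bar. At such nodes every bar can be tested against a generic path, and so is uniform by compactness, as in the models of Fourman \cite{F84} and of van der Hoeven and Moerdijk \cite{HM}. The problem is to carry the uniformity of $\Gamma$-bars back to the other nodes without carrying back any $\psi(z_n)$. Each such transfer will use up one of the $z_n$. Since there are infinitely many, we can afford the countably many transfers that DC demands. The plan of hiding a bad tree from simpler bars is that of \cite{LD}, and the use of random reals for the weak principles goes back to \cite{YS}.

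The meta-theory is ZFC. The next section builds the models. The three after it supply the separations, from the lowest level upward. We then assemble the theorems and end with some questions.

\section{The Fan Theorem in Sheaf Models}

A {\bf space} is a subspace of $\BS$, and a {\bf map} is a continuous function. Countable sums and products of spaces are coded as spaces in the usual computable way. Every map is computable relative to some real. Every open cover of a space is refined by a countable clopen partition, so a map which lifts locally along another map lifts globally. We identify a map $h:Y\to\BS$ with the predicate $\{(h(a),a)\mid a\in Y\}$. Thus $h\le\psi$ says that witnesses for $\psi(h(a))$ can be chosen continuously in $a$. A countable family of maps {\bf converges} to a point if each neighborhood of the point contains the images of all but finitely many of them.

We need two well-known trees. Part (c) is the majority argument of Jockusch and Soare \cite{JS}.

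\begin{Lem}\label{trees}
There are trees $K^x,S^x\subseteq2^*$, uniformly computable from $x\in\CS$, such that
\begin{enumerate}
\item[(a)] both are infinite and have no path computable from $x$;
\item[(b)] the paths through $S^x$ have measure at least $3/4$;
\item[(c)] if a real $a$ computes no path through $K^x$, then for almost every $\rho\in\CS$ neither does $a\oplus\rho$.
\end{enumerate}
\end{Lem}
\begin{proof}
Omit $u$ from $K^x$ if, for some $e<|u|$, the $e$th machine with oracle $x$ returns $u(e)$ on input $e$ within $|u|$ steps. Omit $u$ from $S^x$ if, for some $e\le|u|-3$, that machine computes the first $e+3$ bits of $u$ within $|u|$ steps. This gives (a) and (b). If (c) fails, then by the Lebesgue density theorem one machine computes a path from $a\oplus\rho$ with probability above $3/4$. For each $e$, search for a bit which it returns at $e$ with probability above $1/4$. There is such a bit, and any such bit occurs at place $e$ in some path. As $K^x$ constrains each place separately, $a$ computes a path.
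\end{proof}

\begin{Def}
A {\bf scenario} consists of a space $P$, a point $o\in P$, a map $P^+\to P$, and for each $n$ two collections of maps $Y\to P$, the {\bf $n$-fresh} and the {\bf $n$-large} ones, invariant under homeomorphisms of $Y$. We require:
\begin{enumerate}
\item[(S1)] $n$-fresh maps are $n$-large, and $n$-large maps lift to $P^+$.
\item[(S2)] If $Y\to P$ is $n$-fresh, and $Y_1\to Y\to P$ and $Y_2\to Y\to P$ are $n$-large, then so is $Y_1\times_YY_2\to P$.
\item[(S3)] Some family $(h_{n,k})_{n,k\in\NN}$, with $h_{n,k}$ $n$-fresh, converges to $o$.
\end{enumerate}
It is {\bf proper} if $P^+\to P$ is onto. Each scenario is also declared to be either {\bf random}, in which case $T^x=K^x$ and $\Omega$ is $\CS$ with the coin-tossing measure, or {\bf plain}, in which case $T^x=S^x$ and $\Omega$ is the one-point probability space $\{0\}$.
\end{Def}

Fix a non-empty set of scenarios. A {\bf node} is a space $X$ together with one of these scenarios and maps $z:X\to P$ and $x:X\to\CS$. A map between nodes is {\bf strict} if the scenarios agree and it commutes with $z$ and $x$. A map $f:Y\to X$ is {\bf witnessed} if $z\circ f$ lifts to $P^+$, that is, if $f$ lifts to $X^+=X\times_PP^+$. The {\bf arrows} between nodes are the maps which are strict or witnessed. They form a category, since composing a witnessed map with an arrow, on either side, gives a witnessed map. Unless we say otherwise, a space given with a map to $X$ is made into a node so that the map is strict.

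Next come the covers. They will be required to preserve the following configurations, which keep our counter-examples from becoming uniform.

\begin{Def}
Let $b\in X_o=z^{-1}(o)$. A {\bf probe} at $b$ is a family of maps $p_{n,k}:Y_{n,k}\to X$, its pieces, which converges to $b$ and has each $z\circ p_{n,k}$ $n$-large. The pieces with first index $n$ form column $n$. The probe is {\bf fresh on} $M\subseteq\NN$ if $z\circ p_{n,k}$ is $n$-fresh whenever $n\in M$.

Let $g:E\to X$ be strict and $g(e)=b$. An {\bf $M$-lift} of the probe to $e$ is a probe $p'_{n,k}:Y'_{n,k}\to E$ at $e$ together with maps $i_{n,k}:Y'_{n,k}\to Y_{n,k}$, which are identities for $n\notin M$, such that $g\circ p'_{n,k}=p_{n,k}\circ i_{n,k}$.
\end{Def}

For a real $r$, call $b\in X_o$ {\bf $r$-safe} if $b\oplus x(b)\oplus r$ computes no path through $T^{x(b)}$.

\begin{Def}
A strict map $g:E\to X$ is a {\bf cover} if
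\begin{enumerate}
\item[(C1)] every witnessed map into $X$ lifts along $g$,
\end{enumerate}
and for every infinite $M\subseteq\NN$ there are a real $r$, a Borel subset $D$ of $X_o\times\Omega$, and a map $s:D\to E$ with $g(s(b,\rho))=b$, such that
\begin{enumerate}
\item[(C2)] if $b$ is $r$-safe, then $(b,\rho)\in D$ for almost every $\rho$;
\item[(C3)] if $(b,\rho)\in D$, then every probe at $b$ which is fresh on $M$ has an $M$-lift to $s(b,\rho)$.
\end{enumerate}
\end{Def}

Two remarks will be used repeatedly. First, $r$ may be replaced by any real computing it. Second, given (C1), it is enough in (C3) to lift all but finitely many pieces. The others are witnessed, by (S1), so they lift with their domains unchanged, and they do not affect convergence.

\begin{Lem}\label{closure}
\begin{enumerate}
\item[(a)] Identities are covers. A strict map through which a cover factors is a cover.
\item[(b)] The pullback of a cover along a strict map is a cover.
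\item[(c)] If $(X_j)$ is a countable clopen partition of $X$ and each $E_j\to X_j$ is a cover, then so is $\coprod_jE_j\to X$.
\item[(d)] If $X=E_0\leftarrow E_1\leftarrow\cdots$ are covers, then so is $\varprojlim E_j\to X$. In particular covers compose.
\end{enumerate}
\end{Lem}
\begin{proof}
In each case (C1) is immediate; for (d), note that a lift of a witnessed map along a strict map is witnessed. Fix $M$.

(a) For the identity let $s(b,\rho)=b$. For the second claim, compose $s$ and the lifted probes with the factoring map.

(b) Let $f:X'\to X$ be strict, enlarge $r$ to compute $f$, and put $s'(b,\rho)=(b,s(f(b),\rho))$. If $b$ is $r$-safe, so is $f(b)$. Composing a probe at $b$ with $f$ gives a probe at $f(b)$, fresh on the same columns, and an $M$-lift of the latter induces one into the pullback.

(c) Take the join of the reals and the union of the maps $s$. A probe at $b\in X_j$ has only finitely many pieces not contained in $X_j$. Replace each of them temporarily by a piece from the same column which is, and lift the resulting probe to $E_j$. This lifts all but finitely many of the original pieces.

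(d) Split $M$ into infinite sets $M_0,M_1,\dots$, and take $r_j,s_j$ for the cover $E_{j+1}\to E_j$ and the set $M_j$. Let $r$ compute all of them. Identifying $\Omega$ with $\Omega^\NN$, put
\[ b_0=b,\qquad b_{j+1}=s_j(b_j,\rho_j),\qquad s(b,\rho)=(b_j)_{j\in\NN}, \]
on the Borel set where all $b_j$ are defined. Suppose that $b$ is $r$-safe and $b_j$ is almost surely defined. Then $b_j$ is computable from $b\oplus r\oplus\rho_0\oplus\dots\oplus\rho_{j-1}$, so it is almost surely $r_j$-safe; in a random scenario this is Lemma \ref{trees}(c). By Fubini's theorem $b_{j+1}$ is almost surely defined. This proves (C2).

For (C3), take an $M_0$-lift to $b_1$, then an $M_1$-lift of that to $b_2$, and so on. The columns in $M_j$ are untouched before step $j$, hence still fresh. Each piece changes its domain at most once, so its final domain maps to $\varprojlim E_j$, and the piece remains large. These maps converge to $(b_j)_j$, because a basic neighborhood of that point is the preimage of a neighborhood of a single $b_j$. The claim about composites follows by (a).
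\end{proof}

Say that a sieve on $X$ is covering if it contains the restrictions of some cover $E\to X$ to the non-empty members of a countable clopen partition of $E$. This is a Grothendieck topology. Stability under strict arrows is (b), stability under witnessed arrows is (C1), and transitivity follows from (c) and (d). {\bf The model} is the cumulative hierarchy of sheaves on this site. Over any small site, that hierarchy satisfies IZF under the usual forcing clauses \cite{F80,BM}. Since sections over a clopen partition can be glued, $X\Vdash\exists a\,A(a)$ iff $E\Vdash A(a)$ for some cover $E\to X$ and some $a$ at $E$.

\begin{Pro}\label{model}
The model satisfies $\mathrm{IZF+DC}$. Every map $X\to\BS$ names a real at $X$, and every real at $X$ is named by a map on some cover of $X$.
\end{Pro}
\begin{proof}
This is the familiar use of closure under towers, as in the replete toposes of \cite{BS}. Suppose $X$ forces $A(a_0)$ and $\forall a\,(A(a)\to\exists a'\,(A(a')\wedge R(a,a')))$. Starting from $E_0=X$, choose covers $E_{j+1}\to E_j$ and sets $a_{j+1}$ at $E_{j+1}$ with $E_{j+1}\Vdash A(a_{j+1})\wedge R(a_j,a_{j+1})$. On the cover $\varprojlim E_j$ the restrictions of the $a_j$ form the required sequence.

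A map names a real because each of its digits is constant on the members of a clopen partition. Conversely, given a real, choose $E_{j+1}$ so that its $j$th digit is given there by a locally constant function, and pass to the limit.
\end{proof}

\begin{Pro}\label{proper}
Suppose all the scenarios are proper.
\begin{enumerate}
\item[(a)] For a $\Sigma^1_1$ predicate $\psi$ and a map $y:X\to\BS$, we have $X\Vdash\psi(y)$ iff $y\circ g\le\psi$ for some cover $g$ of $X$.
\item[(b)] The model satisfies $\mathrm{MP}$.
\item[(c)] A sentence with global parameters which some node does not force is false.
\end{enumerate}
\end{Pro}
\begin{proof}
Constant maps are now witnessed, so covers are onto and only empty nodes force a contradiction. Hence a decidable or $\Pi^0_1$ statement about maps on $X$ is forced iff it holds at every point of $X$. With Proposition \ref{model}, this gives (a).

If $X\Vdash\neg\neg\exists n\;y(n)=0$ for a map $y$, then restricting to one-point nodes shows that every value of $y$ has a zero. The place of the first zero is locally constant, which gives (b).

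Every node has an arrow to every non-empty node, namely a constant map. So a sentence forced at one non-empty node is forced at all nodes, which gives (c).
\end{proof}

For a predicate $\psi$ that is not closed, we take (a) as the definition of $\psi(y)$. The condition is local and stable under restriction, and maps forced to be equal are equal, so this defines a set of reals in the model. In either case equivalent predicates define the same set.

The next two lemmas will show that our counter-examples are bars, and that they are not uniform. The {\bf test node} of a scenario is $P\times\CS$, with the projections as $z$ and $x$.

\begin{Lem}\label{isbar}
Suppose the test node forces $2^*\setminus T^x\subseteq B\subseteq 2^*$, and $B$ is forced to be uniform after restriction along any witnessed arrow. Then the test node forces $B$ to be a bar.
\end{Lem}
\begin{proof}
We need only consider a strict arrow from some $X$ to the test node, and a map $\alpha:X\to\CS$. Let $O$ be the open set of those $b\in X$ for which $\alpha(b)$ is not a path through $T^{x(b)}$. Both $O$ and $X^+$ force $\alpha$ to meet $B$, so it suffices to show that $O\amalg X^+\to X$ is a cover. Witnessed maps lift to $X^+$. Let $r$ compute $\alpha$, and let $s(b,\rho)=b\in O$ on $D=(O\cap X_o)\times\Omega$. Every $r$-safe point is in $O$, and all but finitely many pieces of a probe at a point of $O$ lie in $O$.
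\end{proof}

\begin{Lem}\label{test}
On every cover $E$ of the test node there is a probe along which $x$ is constant.
\end{Lem}
\begin{proof}
Take $r,D,s$ for $M=\NN$, and choose $x_0\in\CS$ computing both $r$ and $o$. By Lemma \ref{trees}(a), $b=(o,x_0)$ is $r$-safe, so $(b,\rho)\in D$ for some $\rho$. Pair the maps from (S3) with the constant $x_0$, and lift this probe to $s(b,\rho)$.
\end{proof}

Say that a scenario {\bf respects} one of the fan theorems if, whenever one of its nodes forces $B$ to be a bar of the relevant kind, that node forces the conclusion about $B$. A principle respected by all of the chosen scenarios is true in the model. To prove such facts we use the compactness of $\CS$ in this form.

\begin{Lem}\label{compact}
Let $\ell:Y\times\CS\to2^*$ be locally constant, with $\ell(a,\alpha)$ an initial segment of $\alpha$. For each $a\in Y$ there are finitely many $\alpha_j$ such that the $\ell(\cdot,\alpha_j)$ are constant near $a$ and every infinite sequence extends one of their values.
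\end{Lem}
\begin{proof}
Take a finite subcover of the basic open sets given by the $\ell(a,\alpha)$, $\alpha\in\CS$.
\end{proof}

\section{$\WFAN_\full$ does not imply $\FAN_\Delta$}

\begin{Pro}\label{weak}
Every random scenario respects $\WFAN_\full$.
\end{Pro}
\begin{proof}
Let $X$ force $B$ to be a bar. Apply this at $X\times\CS$ to the second projection. We get a cover $E\to X\times\CS$ and a locally constant label $\ell:E\to2^*$ such that $\ell^{-1}(u)\Vdash u\in B$, and the label of a point over $(b,\alpha)$ is an initial segment of $\alpha$. Let $F$ be the space of finite tuples $(e_0,\dots,e_{J-1})$ of points of $E$, all over the same point of $X$, whose labels together cover a subset of $\CS$ of measure at least $1/2$. The projections to $E$ are strict maps over $X$, so $F$ forces $B$ to be half-uniform. We show that $F\to X$ is a cover.

If $f:Y\to X$ is witnessed, then so is $f\times\mathrm{id}:Y\times\CS\to X\times\CS$, which therefore lifts to $E$. By Lemma \ref{compact}, $f$ lifts to $F$ locally, hence globally. This is (C1).

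Given $M$, take $r,D,s$ for $E$. Read a point of $\Omega$ as a sequence of independent pairs $(\alpha_j,\rho_j)$. Given $b\in X_o$, form $e_j=s((b,\alpha_j),\rho_j)$ for $j=0,1,\dots$ in turn, and output the first initial tuple which belongs to $F$. This is a continuous function with Borel domain.

Let $b$ be $r$-safe. By Lemma \ref{trees}(c), $(b,\alpha)$ is $r$-safe for almost every $\alpha$, so almost surely all the $e_j$ are defined. Their labels are independent and identically distributed. Almost every $\alpha$ extends a label of positive probability, and almost surely every such label occurs. So almost surely the process stops, which is (C2).

For (C3), let the output be $(e_0,\dots,e_{J-1})$, and take a probe at $b$, fresh on $M$, with domains $Y_{n,k}$. For each $j<J$, pair it with the constant $\alpha_j$ and take an $M$-lift to $e_j$, with domains $Y^j_{n,k}$. Let $Y'_{n,k}$ be the fiber product of the $Y^j_{n,k}$ over $Y_{n,k}$. For $n\notin M$ this is $Y_{n,k}$, and for $n\in M$ it is $n$-large by (S2). The induced maps into the $J$-fold fiber power of $E$ over $X$ converge to $(e_0,\dots,e_{J-1})$. As $\ell$ is locally constant, all but finitely many of them land in $F$.
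\end{proof}

\begin{Cor}\label{bottom}
There is a model of $\mathrm{IZF+DC}+\WFAN_\full+\neg\FAN_\Delta$.
\end{Cor}
\begin{proof}
Use a single random scenario, with $P=\{o\}$ and $P^+=\emptyset$, in which only the empty map is fresh or large. Witnessed arrows have empty domain, so by Lemma \ref{isbar} the test node forces the decidable set $2^*\setminus T^x$ to be a bar. It also forces $T^x$ to be infinite. Every node has an arrow to the test node, so $\FAN_\Delta$ is false. By Lemma \ref{test} the test node has no empty cover, so the model is non-trivial.
\end{proof}

From here on, all scenarios are proper.

\section{$\FAN_\Delta$ does not imply $\WFAN_c$}

For a predicate $\phi$, and a real $y$ coding a family $(y_u)$, let
\[ \mathrm{Unif}_\phi(y)=\bigvee_N\ \bigwedge_{|v|=N}\ \bigvee_{u\subseteq v}\phi(y_u). \]
A fragment containing $\phi$ also contains $\mathrm{Unif}_\phi$.

\begin{Lem}\label{top}
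If $y:X\to\BS$ is a map and $X$ forces $\{u\mid\phi(y_u)\}$ to be a bar, then $y\circ f\le\mathrm{Unif}_\phi$ for every witnessed $f:Y\to X$.
\end{Lem}
\begin{proof}
Make $Y\times\CS$ a node with $z$ and $x$ {\em constant}. Its identity is then witnessed, so by (C1) all of its covers have sections. The map $(a,\alpha)\mapsto f(a)$ is witnessed, hence an arrow, so $Y\times\CS$ forces the second projection to meet the bar. Thus there are a locally constant initial segment $\ell(a,\alpha)$ of $\alpha$ and a continuous witness $w(a,\alpha)$ for $\phi(y_{\ell(a,\alpha)}(f(a)))$. With $\alpha_j$ as in Lemma \ref{compact}, the maps $w(\cdot,\alpha_j)$ provide a continuous witness for $\mathrm{Unif}_\phi$ near any given point of $Y$.
\end{proof}

\begin{Lem}\label{dec}
Every scenario respects $\FAN_\Delta$.
\end{Lem}
\begin{proof}
Passing to a cover, we may assume the decidable bar is given by a map on $X$. By Lemma \ref{top} for constant $f$, it is uniform at each point of $X$. The least bound is locally constant.
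\end{proof}

\begin{Def}
In the {\bf $c$-scenario}, $P$ is the space of binary sequences with at most one $1$, $o$ is the zero sequence, and $P^+$ is $P$ with the discrete topology. The fresh and the large maps are the maps from a one-point space to $P\setminus\{o\}$.
\end{Def}

Conditions (S1) and (S2) are clear. For (S3), let $h_{n,k}$ have its $1$ at place $n+k$.

\begin{Lem}\label{cfail}
If the random $c$-scenario is among those chosen, $\FAN_c$ is false. If the plain one is, $\WFAN_c$ is false.
\end{Lem}
\begin{proof}
At the test node let $C'=\{v\mid v\notin T^x\text{ or }z(|v|)=0\}$, and let $C$ be the set of those $u$ all of whose extensions are in $C'$. Then $C$ contains the complement of $T^x$. Along a witnessed arrow $z$ is locally constant, so there $C$ contains all sufficiently long sequences. By Lemma \ref{isbar}, $C$ is a $c$-bar.

Suppose the test node forced $C$ to be uniform (in the plain case, half-uniform). Then there would be a cover $E$ and a locally constant $N$ on $E$ which is a bound for $C$ at every point. Lemma \ref{test} gives a probe at some $e\in E$. Its pieces are points converging to $e$, with the same $x$ as $e$ and with $z\ne o=z(e)$. So at one of them $N=N(e)$ and $z$ has a $1$ beyond place $N$. At that point no path through $T^x$ has an initial segment of length at most $N$ in $C$. This contradicts Lemma \ref{trees}(a), or in the plain case (b). Now apply Proposition \ref{proper}(c).
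\end{proof}

\section{$\FAN(\Gamma)$ does not imply $\WFAN(\psi)$}

Fix a fragment $\Gamma$ and a predicate $\psi$, not necessarily closed, which is not $\Gamma$-definable. The failure of definability can be located at a single point.

\begin{Lem}\label{point}
There is a point $(z^*,w^*)\in\psi$ such that $V\le\theta\le\psi$ holds for no $\theta\in\Gamma$ and no neighborhood $V$ of $(z^*,w^*)$ in $\psi$.
\end{Lem}
\begin{proof}
Otherwise $\psi$ has a countable clopen partition $(V_j)$ with $V_j\le\theta_j\le\psi$ and $\theta_j\in\Gamma$. Then $\psi$ is equivalent to $\bigvee_j\theta_j$.
\end{proof}

\begin{Def}
In the {\bf $(\Gamma,\psi)$-scenario}, $P$ is the space of those $z\in\BS^\NN$ with $z_n\ne z^*$ for at most one $n$, $o$ is constantly $z^*$, and
\[ P^+=\{(z,n,w)\mid z\in P,\ (z_n,w)\in\psi\}. \]
A map $h:Y\to P$ with $h_m$ constantly $z^*$ for all $m\neq n$ is
\begin{itemize}
\item $n$-fresh if $h_n$ is a homeomorphism onto a clopen neighborhood of $z^*$;
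\item $n$-large if $V\le\theta\le h_n$ for some $\theta\in\Gamma$ and some neighborhood $V$ of $(z^*,w^*)$ in $\psi$.
\end{itemize}
No other maps are $n$-fresh or $n$-large.
\end{Def}

Fresh maps are large because $\Gamma$ contains the clopen sets. Any coordinate equal to $z^*$ has the witness $w^*$, so large maps lift to $P^+$ and the scenario is proper. The fiber product in (S2) is a conjunction of predicates, so (S2) follows from the closure of $\Gamma$ under conjunction. For (S3), let the $n$th coordinate of $h_{n,k}$ range over the reals agreeing with $z^*$ below $n+k$.

\begin{Lem}\label{fail}
If the random $(\Gamma,\psi)$-scenario is among those chosen, $\FAN(\psi)$ is false. If the plain one is, $\WFAN(\psi)$ is false.
\end{Lem}
\begin{proof}
At the test node let $y_u$ be $z_{|u|}$ if $u\in T^x$, and $z^*$ otherwise. Let $B=\{u\mid\psi(y_u)\}$. Then $B$ contains the complement of $T^x$, and if $\psi(z_n)$ holds then $B$ contains all sequences of length $n$. By Lemma \ref{isbar}, $B$ is a bar.

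Suppose the test node forced $B$ to be uniform (in the plain case, half-uniform). By Lemma \ref{trees} it would force $B$ to meet $T^x$, and so force $\exists n\,\psi(z_n)$. Hence there would be a cover $E$ on which, locally, $z_n\le\psi$ for some $n$. Lemma \ref{test} gives a probe at some $e\in E$. Take a neighborhood of $e$ on which $z_n\le\psi$. It contains a piece $p_{n,k}$ from column $n$, and by largeness
\[ V\le\theta\le z_n\circ p_{n,k}\le\psi \]
for some $V$ and $\theta$. This contradicts Lemma \ref{point}. Now apply Proposition \ref{proper}(c).
\end{proof}

The following lemma is the transfer described in the introduction.

\begin{Lem}\label{key}
The $(\Gamma,\psi)$-scenario, plain or random, respects $\FAN(\Gamma)$.
\end{Lem}
\begin{proof}
Let $\phi\in\Gamma$, and let $X$ force $\{u\mid\phi(y_u)\}$ to be a bar. We may assume $y$ is a map. Put $\theta=\mathrm{Unif}_\phi\in\Gamma$ and
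\[ E=\{(b,v)\mid b\in X,\ (y(b),v)\in\theta\}. \]
Then $E$ forces the bar to be uniform, so we must show that $E\to X$ is a cover. Lemma \ref{top} gives (C1).

Given $M$, fix $m\in M$. The projection of $\{(b,w)\mid(z_m(b),w)\in\psi\}$ to $X$ is witnessed, so it has a lift $(b,w)\mapsto(b,v(b,w))\in E$. Let $D=X_o\times\Omega$ and
\[ s(b,\rho)=(b,v(b,w^*)). \]
Then (C2) holds with any $r$. For (C3), take a probe at $b$ which is fresh on $M$. On a piece $p$ outside column $m$ the coordinate $z_m$ is constantly $z^*$, so we can lift $p$ to $a\mapsto(p(a),v(p(a),w^*))$. These lifts converge to $s(b,\rho)$ by the continuity of $v$.

Now let $p=p_{m,k}$. By freshness we may take its domain to be a clopen neighborhood $Y$ of $z^*$ in $\BS$, with $z_m(p(a))=a$. Extend $y\circ p$ to a map $f$ on $\BS$. The predicate $\theta\circ f$ is in $\Gamma$. Its part over $Y$ maps to $E$ by $p'(a,t)=(p(a),t)$, and contains the point
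\[ c_k=(z^*,v(p(z^*),w^*)). \]
Since $\Gamma$ is a fragment, $c_k$ has a $\Gamma$-definable open neighborhood $Y'$ in $\theta\circ f$, lying over $Y$, whose image under $p'$ is within distance $2^{-k}$ of $p'(c_k)$. Take $p'\upharpoonright Y'$ as the new piece, with the projection $Y'\to Y$ as $i_{m,k}$. The map $(a,w)\mapsto(a,v(p(a),w))$ sends the part of $\psi$ over $Y$ into $\theta\circ f$, and sends $(z^*,w^*)$ to $c_k$. So it sends a neighborhood $V$ of $(z^*,w^*)$ into $Y'$. Thus $V\le Y'$, and the new piece is $m$-large. Finally, $p_{m,k}(z^*)\to b$ as $k\to\infty$, so the points $p'(c_k)$, and with them the new pieces, converge to $s(b,\rho)$.
\end{proof}

\begin{Lem}\label{ctrue}
The $(\Gamma,\psi)$-scenario, plain or random, respects $\FAN_c$.
\end{Lem}
\begin{proof}
Let $X$ force the set $C$ induced by a decidable $C'$ to be a bar, where we may assume $C'$ is given by a map. Let $E$ consist of those $(b,N)$ such that, at $b$, every sequence of length at least $N$ is in $C'$. Again it suffices to show that $E\to X$ is a cover, and again Lemma \ref{top} gives (C1).

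For $m=0,1$ the inclusion of $X_m=\{b\mid z_m(b)=z^*\}$ is witnessed, so there is a locally constant $N_m$ on $X_m$ with $(b,N_m(b))\in E$. For $b\in X_o$ put $N(b)=\max(N_0(b),N_1(b))$ and $s(b,\rho)=(b,N(b))$. Each piece of a probe at $b$ lies in $X_m$ for some $m\in\{0,1\}$, and for all but finitely many pieces $N_m$ is constantly $N_m(b)$ there. Those pieces lift by pairing them with the constant $N(b)$.
\end{proof}

\section{There Are No Other Implications}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the random $(\Gamma,\psi)$-scenario for every predicate $\psi$ which is not $\Gamma$-definable, and the plain $(\Gamma',\psi)$-scenario for every $\psi$ which is not $\Gamma'$-definable. There are such $\psi$: equivalent predicates have the same projection to the first coordinate, and not every set is analytic. By Lemma \ref{key}, all of these scenarios respect $\FAN(\Gamma)$. They all respect $\WFAN(\phi)$ for $\phi\in\Gamma'$, the random ones by Proposition \ref{weak} and the plain ones by Lemma \ref{key}. The principles which should be false are so by Lemma \ref{fail}. Propositions \ref{model} and \ref{proper} give IZF, DC and MP.
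\end{proof}

\begin{Cor}\label{criterion}
For a fragment $\Gamma$ and a $\Sigma^1_1$ predicate $\psi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ is $\Gamma$-definable.
\item[(b)] $\FAN(\psi)$ holds in every sheaf model of $\FAN(\Gamma)$.
\item[(c)] $\WFAN(\psi)$ holds in every sheaf model of $\mathrm{DC+MP}+\FAN(\Gamma)$.
\item[(d)] $\FAN(\psi)$ holds in every sheaf model of $\mathrm{DC+MP}+\FAN(\Gamma)+\WFAN_\full$.
\end{enumerate}
\end{Cor}
\begin{proof}
Each digit of a continuous map between closed sets is determined by a well-founded tree of finite inputs. By induction on these trees, the map remains total in any sheaf model. So equivalent $\Sigma^1_1$ predicates define the same set there, and (a) implies (b). Clearly (b) implies (c) and (d). If (a) fails, the plain $(\Gamma,\psi)$-scenario alone refutes (c), and the random one alone refutes (d).
\end{proof}

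To apply this we need examples of fragments. A {\bf Borel formula} is built from clopen sets by countable conjunctions and disjunctions, and is read as a $\Sigma^1_1$ predicate. The $\Sigma^0_\xi$ and $\Pi^0_\xi$ formulas are defined by the usual recursion, with the clopen sets at level $0$.

\begin{Lem}\label{borel}
A set of Borel formulas which contains the clopen sets and is closed under subformulas, substitution, finite conjunction and countable disjunction is a fragment.
\end{Lem}
\begin{proof}
We show by induction that each point of a formula $\phi$ has arbitrarily small open neighborhoods equivalent to finite conjunctions of clopen sets and subformulas of $\phi$. This is clear for clopen sets. In a disjunction, small neighborhoods lie within one disjunct. In $\phi=\bigwedge_n\phi_n$, a basic neighborhood confines the first $N$ components to neighborhoods $V_n\subseteq\phi_n$, and so is equivalent to $V_0\wedge\dots\wedge V_{N-1}\wedge\phi$.
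\end{proof}

So for countable $\xi$ we get a fragment $\Gamma_\xi$ by closing the $\Pi^0_\eta$ formulas, $\eta\le\xi$, under finite conjunction and countable disjunction. The set of all Borel formulas and the set of all $\Sigma^1_1$ predicates are fragments too. Members of $\Gamma_\xi$ have $\boldsymbol\Sigma^0_{\xi+1}$ projections. By the classical hierarchy theorem \cite{Ke}, a formula defining a $\boldsymbol\Pi^0_{\xi+1}$-complete set is therefore not $\Gamma_\xi$-definable.

\begin{proof}[Proof of Theorem \ref{levels}]
Let $\pi_n(z)$ be the $\Pi^0_n$ formula $\forall m_1\exists m_2\cdots\ z\langle m_1,\dots,m_n\rangle=0$, and let $\sigma(z)$ be $\exists w\,\forall n\ z(\overline wn)=0$. These define a $\boldsymbol\Pi^0_n$-complete set and a non-Borel set. Under countable choice, $\FAN_{\Pi^0_n}$ is $\FAN(\pi_n)$ and $\FAN_{\Sigma^1_1}$ is $\FAN(\sigma)$, and likewise for the weak principles. Assign scenarios to the proper non-empty initial segments as follows.
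\begin{center}
\begin{tabular}{ll}
{\em first level omitted} & {\em scenario}\\[2pt]
$c$ & the $c$-scenario\\
$\Pi^0_{n+1}$ & $(\Gamma_n,\pi_{n+1})$\\
$\Sigma^1_1$ & (all Borel formulas, $\sigma$)\\
full & (all $\Sigma^1_1$ predicates, any $\psi$ with non-analytic projection)
\end{tabular}
\end{center}
By Lemmas \ref{dec}, \ref{key} and \ref{ctrue}, each respects $\FAN_\lambda$ for all $\lambda$ in its segment. By Lemmas \ref{cfail} and \ref{fail}, its random version falsifies FAN at the first omitted level, and its plain version falsifies WFAN there. Choose the random scenario for $I$ and, if $J$ is proper, the plain scenario for $J$. The former respects $\WFAN_\full$ by Proposition \ref{weak}, so the model is as required. If $I$ contains all levels, use the classical universe. The last sentence of the theorem is Corollary \ref{bottom}.
\end{proof}

Since $\WFAN_\Delta$ is itself unprovable, a set of the principles $\FAN_\lambda$ and $\WFAN_\lambda$ implies another one over $\mathrm{IZF+DC}$ only if one of its members does so trivially. The criterion also shows that the fan theorems continue past these levels, and do not form a chain.

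\begin{Cor}
Over $\mathrm{IZF+DC+MP}$:
\begin{enumerate}
\item[(a)] For no countable $\xi$ does $\FAN(\Gamma_\xi)$ imply $\WFAN(\psi)$ for all $\Pi^0_{\xi+1}$ formulas $\psi$.
\item[(b)] Neither of $\FAN_{\Pi^0_2}$ and $\FAN(\chi)$ implies even the weak version of the other, where $\chi(z)$ is
\[ \forall n\,(\forall k\ z\langle n,0,k\rangle=0\ \vee\ \forall k\ z\langle n,1,k\rangle=0). \]
\end{enumerate}
\end{Cor}
\begin{proof}
Part (a) is immediate from Corollary \ref{criterion}. For (b), $\chi$ and its subformulas define closed sets. So all members of the fragment they generate have $F_\sigma$ projections, and $\pi_2$ is not definable in it.

Suppose $\chi$ were $\Gamma_2$-definable, hence equivalent to a disjunction of $\Pi^0_2$ formulas. Then $V\le\theta\le\chi$ for some $\Pi^0_2$ formula $\theta$ and some neighborhood $V$ of a point of $\chi$ over $z=0$. Taking least witnesses, $\theta$ has a continuous witness on its projection. So $\chi$ has a continuous witness on the projection of $V$. For large $n$, that projection contains $0$ and every $z$ whose only non-zero entry is a $1$ at some place $\langle n,j,k\rangle$. If the witness picks side $j$ of the $n$th disjunction at $0$, it does so at these $z$ for large $k$, where that side is false.
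\end{proof}

\section{Questions}

\begin{itemize}
\item The second condition in the definition of a fragment was used once, in Lemma \ref{key}. Does Corollary \ref{criterion} hold without it?

\item Our sites are categories and not partial orders. Does Theorem \ref{main} hold with Heyting-valued models in place of sheaf models?

\item We treated bars defined without implication and without universal function quantifiers. Is there a similar criterion for all formulas of analysis?

\item $\FAN_\Delta$ holds in all of our models but one. Does Theorem \ref{levels} remain true when $I$ is empty?
\end{itemize}

\end{document}
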